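\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\val}{val}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Tangent spaces of root valuation strata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Root valuation strata come from the study of affine Springer fibers. Let $G$
be a connected reductive group over an algebraically closed field $k$ in which
the order of the Weyl group $W$ is invertible, and put
$\mathcal O=k[[\epsilon]]$ and $F=k((\epsilon))$. An integral regular
semisimple element of $\mathfrak g(F)$ can be conjugated, over an extension of
$F$, into a fixed Cartan subalgebra $\mathfrak t$. One can then read off an
element $w\in W$, which records the Galois action, and a function $r$, which
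records the valuations of the roots. Over $\mathbb C$ these data determine the
dimension of the affine Springer fiber \cite{KL,Bez}. The $W$-orbit $s$ of
$(w,r)$ depends only on the image of our element in $\mathbb A(\mathcal O)$,
where $\mathbb A=\mathfrak t/W$. The points with a given $s$ form the stratum
$\mathbb A(\mathcal O)_s$.

Goresky, Kottwitz and MacPherson \cite[Theorem 8.2.2]{GKM} proved that each
non-empty stratum is admissible, locally closed, irreducible and non-singular.
They also found its codimension, and showed that the corresponding stratum
$\mathfrak t_w(\mathcal O)_r$ in a twisted form of $\mathfrak t$ is smooth
over it. Our goal is a short proof of their theorem, which is restated in full
as Theorem \ref{thm.main}.

The idea can be seen when $G=SL_2$. Here the quotient map
$f:\mathfrak t\to\mathbb A$ is $y\mapsto y^2$, and the stratum through
$c=u^2\ne0$ is $c\,\mathcal O^\times$. The polynomial $h(c')=(c'-c)/2c$ takes
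integral values on the stratum, so its differential is integral on tangent
vectors. This confines the tangent space at $c$ to $c\,\mathcal O$. With
$\lambda(y)=y/u$, the polynomial $h(f(y))$ is equal to
\[
\lambda(y-u)\prod_{x\in W,\ x\ne1}\frac{\lambda(xy-u)}{\lambda(xu-u)}.
\]
This expression makes sense for every $G$. It is $W$-invariant in $y$, and its
differential at $u$ is $\lambda$. We will see that for a suitably generic
linear form $\lambda$ each of its factors is integral on
$\mathfrak t_w(\mathcal O)_r$. It follows that, at points of
$\mathbb A(\mathcal O)_s$, the \emph{closure} of $\mathbb A(\mathcal O)_s$ has
no Zariski tangent vectors besides those coming from
$\mathfrak t_w(\mathcal O)_r$. Local closedness, non-singularity, smoothness
and the codimension formula all follow at once.

The proof in \cite{GKM} begins with the case $w=1$. It uses an induction on
the number of roots, in which rescaling alternates with passage to a Levi
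subgroup, together with results of Steinberg and a lemma separating the
strata. The general case is then reached through fixed point schemes.
Bouthier, Kazhdan and Varshavsky \cite[\S3]{BKV} construct the strata as
subschemes of the arc space, using the work of Bouthier and \v Cesnavi\v cius
\cite{BC} on torsors over rings of Laurent series. In \cite[\S2.2]{BKV2} they
give a short proof of the codimension formula in the setting of groups, which
comes after the strata are known to be smooth and locally closed
\cite[Proposition 2.2.2]{BKV2}. Nissan and Varshavsky \cite{NV} treat the Witt
vector analogue, obtaining the codimension from an inverse function theorem
for arcs. The argument given here treats all pairs $(w,r)$ together, without
induction, and does not need to construct a covering of the stratum first. It
uses only two classical facts about invariants of $W$ and basic properties of
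non-singular varieties.

The new part of the proof is section \ref{sec.inv} and its use in Proposition
\ref{prop.tan}. Multiplying a linear form over an orbit is an old device in
invariant theory (see \cite{Noe}), and invariant polynomials of controlled
valuation are used in \cite[Lemma 11.1.3]{GKM} to separate strata. Lemma
\ref{lem.jac} is \cite[Lemma 8.2.1]{GKM}, which rests on \cite[Lemma 3]{Bez}.
Lemma \ref{lem.hensel} is a standard form of Hensel's lemma (see \cite{Gre} and
\cite[Lemma 10.3.1]{GKM}). Both are proved again below. As a supplement, we
also deduce the torsor description \cite[Theorem 9.1.1]{GKM} of the map between
the two strata.

\section{Basic notation and definition of the strata}

\subsection{Notation concerning $G$}\label{sub.G}
Fix a maximal torus $T$ of $G$, of dimension $n$, with Lie algebra
$\mathfrak t$, roots $R$ and positive roots $R^+$. Roots are also viewed as
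linear forms on $\mathfrak t$. Since $|W|$ is invertible in $k$, the group $W$
acts faithfully on $\mathfrak t=X_*(T)\otimes k$, and the following two facts
hold \cite[Ch.~V, \S5]{Bou}.
\begin{enumerate}
\item The algebra $k[\mathfrak t]^W$ is a polynomial algebra
$k[f_1,\dots,f_n]$. Thus the quotient map is
$f=(f_1,\dots,f_n):\mathfrak t\to\mathbb A=\mathbb A^n$.
\item In linear coordinates on $\mathfrak t$ we have
$\det df_u=\kappa\prod_{\alpha\in R^+}\alpha(u)$ for some $\kappa\in k^\times$.
\end{enumerate}
Both remain true over any extension field of $k$. A point $u$ of $\mathfrak t$
over such a field is \emph{regular} if no root vanishes on it. A regular point
has trivial stabilizer in $W$, because $xu=u$ implies $df_u\circ x=df_u$, and
$df_u$ is invertible.

\subsection{Definition of $\mathfrak t_w(\mathcal O)$ and $f_w$}\label{sub.tw}
Let $w\in W$ have order $l$, and fix a primitive $l$-th root of unity
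$\zeta\in k$. Put $E=k((\epsilon_E))$ and $\mathcal O_E=k[[\epsilon_E]]$, where
$\epsilon_E^l=\epsilon$. Let $\tau$ be the automorphism
$\epsilon_E\mapsto\zeta\epsilon_E$ of $E/F$. The valuation on $E$ is normalized
by $\val\epsilon=1$. Put
\[
L=\mathfrak t_w(\mathcal O):=\{u\in\mathfrak t(\mathcal O_E):w\tau(u)=u\}.
\]
Choose a basis $b_1,\dots,b_n$ of $\mathfrak t$ with $wb_i=\zeta^{-j_i}b_i$ and
$0\le j_i<l$. The vectors $\epsilon_E^{j_i}b_i$ then form an $\mathcal O$-basis
of $L$. As $f\circ w=f$, the coefficients of
$f(\sum X_i\epsilon_E^{j_i}b_i)$ are fixed by $\tau$. So $f$ restricts to a
polynomial map with coefficients in $\mathcal O$,
\[
f_w:L\to\mathbb A(\mathcal O)=\mathcal O^n.
\]
Its differential at $u\in L$ is the restriction of $df_u$ to $L$, and will be
written $D_u:L\to\mathcal O^n$.

\subsection{Definition of the strata}
For a function $r:R\to\mathbb Q_{\ge0}$ put
\begin{align*}
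Y=\mathfrak t_w(\mathcal O)_r&:=\{u\in L:\val\alpha(u)=r(\alpha)
\text{ for all }\alpha\in R\},\\
Z=\mathbb A(\mathcal O)_s&:=f_w(Y).
\end{align*}
Here $s$ is the $W$-orbit of $(w,r)$, on which alone $Z$ depends. From now on
$(w,r)$ is fixed and $Y$ is assumed to be non-empty. We put
\[
\delta_r:=\sum_{\alpha\in R}r(\alpha),\qquad
c_w:=n-\dim\mathfrak t^w,\qquad e=e(w,r):=(\delta_r+c_w)/2.
\]

\subsection{Admissible subsets}\label{sub.adm}
Let $B$ be $L$ or $\mathcal O^n$. For $N\ge1$ we regard $B_N:=B/\epsilon^NB$ as
an affine space of dimension $nN$ over $k$. A subset $S\subset B$ is
\emph{$N$-admissible} if it is the full preimage of its image $S_N\subset B_N$.
In that case $S_M=S_N\times\mathbb A^{n(M-N)}$ for $M\ge N$, and the same
relation holds between the Zariski closures. We call $S$ locally closed,
irreducible, non-singular, or of a given codimension, if $S_N$ is so. Locally
closed sets always carry their reduced structure.

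The map $f_w$ induces morphisms $L_N\to(\mathcal O^n)_N$, whose differentials
are the reductions of the maps $D_u$. If $Y$ and $Z$ are admissible and locally
closed, we say that $Y$ is \emph{smooth} over $Z$ when $Y_N\to Z_N$ is smooth
for all large $N$. It is then smooth whenever both sets are $N$-admissible,
since the truncation maps are smooth and surjective. These notions agree with
those of \cite[\S5]{GKM}.

\section{Structure of the strata}

\subsection{Valuation of the Jacobian}
\begin{lemma}\label{lem.jac}
For $u\in Y$ we have $\val\det D_u=e$. In particular $e$ is an integer.
\end{lemma}
\begin{proof}
Using \ref{sub.G}(2), the basis $\epsilon_E^{j_i}b_i$, and the equality
$r(-\alpha)=r(\alpha)$, we find
\[
\val\det D_u=\delta_r/2+(j_1+\dots+j_n)/l.
\]
Being of finite order, $w$ has the same characteristic polynomial as $w^{-1}$
on the lattice $X_*(T)$, hence also on $\mathfrak t$. So the list of non-zero
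$j_i$, which has $c_w$ entries, is symmetric under $j\mapsto l-j$. Its sum is
therefore $lc_w/2$.
\end{proof}

\subsection{The lattice $\Lambda$}\label{sub.lat}
Put
\[
\Lambda:=\{v\in L:\val\alpha(v)\ge r(\alpha)\text{ for all }\alpha\in R\}.
\]
Since $r(\alpha)\le\delta_r/2\le e$, we have $\epsilon^eL\subset\Lambda$, and
$Y$ is $N$-admissible for all $N>e$. For such $N$ the set $Y_N$ is open in the
vector space $\Lambda/\epsilon^NL$: it is the set where, for each $\alpha$, the
coefficient of $\epsilon^{r(\alpha)}$ in $\alpha(v)$ is non-zero. Thus $Y$ is
locally closed, irreducible and non-singular, of codimension
\[
d(w,r):=\dim_k L/\Lambda.
\]
For $u\in Y$, Lemma \ref{lem.jac} says that $\mathcal O^n/D_uL$ has length $e$.
Hence
\begin{equation}\label{eq.index}
D_uL\supset\epsilon^e\mathcal O^n,\qquad
D_u\Lambda\supset\epsilon^{2e}\mathcal O^n,\qquad
\dim_k\mathcal O^n/D_u\Lambda=d(w,r)+e.
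\end{equation}

\subsection{Statement of the theorems}
Here is the main theorem of \cite{GKM}.

\begin{theorem}\label{thm.main}
Suppose that $\mathbb A(\mathcal O)_s$ is non-empty.
\begin{enumerate}
\item The set $\mathbb A(\mathcal O)_s$ is $N$-admissible for every
$N>2e(w,r)$, and it is locally closed, irreducible and non-singular.
\item Its codimension in $\mathbb A(\mathcal O)$ is $d(w,r)+e(w,r)$.
\item The stratum $\mathfrak t_w(\mathcal O)_r$ is smooth over
$\mathbb A(\mathcal O)_s$.
\end{enumerate}
\end{theorem}

The proof is given in section \ref{sec.pf}. The following supplement, in which
$W_{w,r}$ is the stabilizer of $(w,r)$ in $W$, is deduced from it in section
\ref{sec.tors}.

\begin{theorem}\label{thm.tors}
For $N>2e$ there is a vector bundle $\tilde V$ of rank $e$ on $Z_N$ such that
$Y_N\to Z_N$ is a torsor under $W_{w,r}\times\tilde V$. In particular this
morphism factors, in either order, into a bundle of $e$-dimensional affine
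spaces and an \'etale Galois covering with group $W_{w,r}$.
\end{theorem}

\section{Invariant polynomials that are integral on a stratum}\label{sec.inv}

\subsection{A norm on $\mathfrak t(E)$}
Fix $u\in Y$, and write $|a|=2^{-\val a}$ for $a\in E$. Let $\mathcal M$ be the
finite family of linear forms on $\mathfrak t(E)$ consisting of the coordinate
functions for the basis $b_1,\dots,b_n$ and the forms $\alpha/\alpha(u)$ for
$\alpha\in R$. Put
\[
\|v\|:=\max_{\mu\in\mathcal M}|\mu(v)|.
\]
This is an ultrametric norm on $\mathfrak t(E)$, and
\begin{equation}\label{eq.ball}
\Lambda=\{v\in L\otimes_{\mathcal O}F:\|v\|\le1\}.
\end{equation}
The maximum over the coordinate functions alone is $W$-invariant, since $W$
preserves $\mathfrak t(\mathcal O_E)$.

\begin{lemma}\label{lem.dist}
Let $x\in W$ with $x\ne1$. Then
\begin{enumerate}
\item $\|xu-u\|\ge1$;
\item $\|xy-u\|\le\|xu-u\|$ for all $y\in Y$.
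\end{enumerate}
\end{lemma}
\begin{proof}
(1) Every point $v$ of the ball $\|v-u\|<1$ satisfies
$|\alpha(v)|=|\alpha(u)|$ for all $\alpha$, and in particular is regular.
Suppose that $xu$ lies in this ball. Then $|(x^{-1}\alpha)(u)|=|\alpha(u)|$ for
all $\alpha$, so $x$ is an isometry, and therefore preserves the ball. As the
order of $x$ is invertible in $k$, the average of the points $x^iu$ also lies
in the ball. This average is a regular point fixed by $x$, contradicting
\ref{sub.G}.

(2) We have $xy\in\mathfrak t(\mathcal O_E)$ and $|\alpha(xy)|=|\alpha(xu)|$
for all $\alpha$, so $\|xy\|\le\max(1,\|xu\|)$. Using $\|u\|\le1$ and then (1),
we get
\[
\|xy-u\|\le\max(1,\|xu\|)\le\max(1,\|xu-u\|)=\|xu-u\|.\qedhere
\]
\end{proof}

\subsection{Construction of the polynomials}
\begin{proposition}\label{prop.key}
For each $v\in\mathfrak t(E)$ there is a polynomial $h$ on $\mathbb A$, with
coefficients in $E$, such that $h(Z)\subset\mathcal O_E$ and
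$|d(h\circ f)_u(v)|=\|v\|$.
\end{proposition}
\begin{proof}
Consider linear forms $\lambda=\sum_{\mu\in\mathcal M}a_\mu\mu$ with
$a_\mu\in k$. They satisfy $|\lambda(z)|\le\|z\|$ for all $z$. For a given
$z\ne0$, equality fails only when the terms of lowest valuation cancel, that
is, when $(a_\mu)$ lies on a certain hyperplane. Since $k$ is infinite, we can
choose $\lambda$ so that equality holds for $z=v$ and for all $z=xu-u$ with
$x\in W$. Put
\[
P(y):=\lambda(y-u)\prod_{x\ne1}\frac{\lambda(xy-u)}{\lambda(xu-u)}.
\]
By Lemma \ref{lem.dist}(1) the denominators are non-zero. The polynomial $P$ is
a constant multiple of $\prod_{x\in W}\lambda(xy-u)$, so it is $W$-invariant,
and $P=h\circ f$ for some polynomial $h$ over $E$.

At $y=u$ the first factor vanishes and the others equal $1$, so
$dP_u=\lambda$ and $|dP_u(v)|=\|v\|$. For $y\in Y$ we have
$|\lambda(y-u)|\le\|y-u\|\le1$, while for $x\ne1$ Lemma \ref{lem.dist}(2) gives
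\[
|\lambda(xy-u)|\le\|xy-u\|\le\|xu-u\|=|\lambda(xu-u)|.
\]
Thus every factor of $P(y)$ lies in $\mathcal O_E$.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}\label{sec.pf}

Throughout this section $N$ is any integer with $N>2e$.

\subsection{Admissibility}
\begin{lemma}\label{lem.hensel}
If $u\in Y$ and $c\in f(u)+\epsilon^N\mathcal O^n$, then $c=f(u+v)$ for some
$v\in\epsilon^{N-e}L$, and $u+v\in Y$. Hence $Z$ is $N$-admissible.
\end{lemma}
\begin{proof}
Write $f_w(u+v)=f(u)+D_uv+q(v)$, where $q$ has coefficients in $\mathcal O$ and
no terms of degree less than $2$. We need a fixed point of
\[
\Phi(v):=D_u^{-1}\bigl(c-f(u)-q(v)\bigr).
\]
By \eqref{eq.index} we have $D_u^{-1}\mathcal O^n\subset\epsilon^{-e}L$. Since
$2(N-e)\ge N$, the map $\Phi$ sends $\epsilon^{N-e}L$ to itself. If
$v,v'\in\epsilon^{N-e}L$ agree modulo $\epsilon^mL$, then $\Phi(v),\Phi(v')$
agree modulo $\epsilon^{m+N-2e}L$. So $\Phi$ is a contraction, and has a fixed
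point $v$. Finally $u+v\in Y$ by \ref{sub.lat}, because $N-e>e$.
\end{proof}

\subsection{Tangent spaces}
Let $X$ be the Zariski closure of $Z_N$ in $(\mathcal O^n)_N$. It is
irreducible, since $Y_N$ is.

\begin{proposition}\label{prop.tan}
Let $u\in Y$ and $c=f(u)$. The Zariski tangent space to $X$ at the image of $c$
is $D_u\Lambda/\epsilon^N\mathcal O^n$.
\end{proposition}
\begin{proof}
The tangent space contains this subspace, because $Y_N$ is open in
$\Lambda/\epsilon^NL$ and maps into $X$. Conversely, let $\xi\in\mathcal O^n$
represent a tangent vector, and put
$v=D_u^{-1}\xi\in L\otimes_{\mathcal O}F$. Take $h$ as in Proposition
\ref{prop.key}, so that $|dh_c(\xi)|=\|v\|$.

Choose $M\ge N$ such that $\epsilon^Mh$ has coefficients in $\mathcal O_E$.
Then $\epsilon^Mh$ induces a morphism of affine spaces over $k$,
\[
(\mathcal O^n)_M\to\mathcal O_E/\epsilon^M\mathcal O_E.
\]
Since $h(Z)\subset\mathcal O_E$, this morphism vanishes on $Z_M$, and hence on
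the closure of $Z_M$. By Lemma \ref{lem.hensel} that closure is
$X\times\mathbb A^{n(M-N)}$, so the image of $\xi$ is tangent to it at the
image of $c$. The differential of our morphism therefore kills $\xi$, which
says that $\epsilon^Mdh_c(\xi)\in\epsilon^M\mathcal O_E$. Thus $\|v\|\le1$, and
$v\in\Lambda$ by \eqref{eq.ball}.
\end{proof}

\subsection{End of the proof}
By Proposition \ref{prop.tan} and \eqref{eq.index}, the tangent space to $X$
has dimension $nN-d(w,r)-e$ at every point of $Z_N$. Being dense in $X$, the
set $Z_N$ meets the non-singular locus $X^\circ$. So this number is $\dim X$,
and consequently all of $Z_N$ lies in $X^\circ$.

Now $Y_N\to X^\circ$ is a morphism of non-singular varieties, and by
Proposition \ref{prop.tan} its differential is everywhere surjective. Such a
morphism is smooth \cite[III, Proposition 10.4]{Har}, hence open. So its image
$Z_N$ is open in $X^\circ$. Therefore $Z_N$ is locally closed, irreducible and
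non-singular of codimension $d(w,r)+e$, and $Y_N\to Z_N$ is smooth. This holds
for every $N>2e$, and together with Lemma \ref{lem.hensel} it proves all three
parts of the theorem. \qed

\section{Proof of Theorem \ref{thm.tors}}\label{sec.tors}

The vector bundle is the one used in \cite[\S12]{GKM}. Fix $N>2e$, and write
$\Gamma$ for $W_{w,r}$ and $g$ for the morphism $Y_N\to Z_N$.

\subsection{The fibers of $g$}\label{sub.fib}
For $u\in Y_N$ let $K_u$ be the kernel of $D_u$ on $L_N$. By
\eqref{eq.index} and Lemma \ref{lem.jac}, it has dimension $e$ and lies in
$\epsilon^{N-e}L/\epsilon^NL$. It therefore depends only on $u$ modulo
$\epsilon^eL$. The spaces $K_u$ form a $\Gamma$-equivariant subbundle $K$ of
$Y_N\times L_N$. For $v\in\epsilon^{N-e}L$ we have
\begin{equation}\label{eq.taylor}
f(u+v)\equiv f(u)+D_uv \pmod{\epsilon^N}.
\end{equation}
So for $v\in K_u$ we have $u+v\in Y_N$, $g(u+v)=g(u)$ and $K_{u+v}=K_u$.

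Suppose that $u,u'\in Y$ have the same image in $Z_N$. Lemma \ref{lem.hensel}
gives $u''\in Y$ with $u''\equiv u'$ modulo $\epsilon^{N-e}L$ and
$f(u'')=f(u)$. The fibers of $f$ are $W$-orbits, so $u''=xu$ for some $x\in W$.
Comparing valuations of roots shows that $x$ fixes $r$. Also
$wx\tau(u)=xu=xw\tau(u)$ with $\tau(u)$ regular, so $x$ commutes with $w$. Thus
$x\in\Gamma$, and \eqref{eq.taylor} shows that $u'=x(u+v)$ in $L_N$ for some
$v\in K_u$. The element $x$, and with it $v$, is unique by Lemma
\ref{lem.dist}(1), since elements of $\epsilon^{N-e}L$ have norm less than $1$.

\subsection{Descent}
By \ref{sub.fib} the morphism
\begin{equation}\label{eq.tors}
\Gamma\times K\to Y_N\times_{Z_N}Y_N,\qquad (x,u,v)\mapsto(u,x(u+v)),
\end{equation}
is bijective. For each fixed $x$ it is a closed immersion, and its target is
reduced because $g$ is smooth and $Y_N$ is non-singular. Hence it is an
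isomorphism.

On the component indexed by $x$ we have the isomorphisms
$x:K_u\to K_{xu}=K_{x(u+v)}$. These satisfy the cocycle condition, so by
faithfully flat descent $K=g^*\tilde V$ for a vector bundle $\tilde V$ of rank
$e$ on $Z_N$. By construction, the translations $u\mapsto u+v$ define an action
of $\tilde V$ on $Y_N$ that commutes with $\Gamma$. The isomorphism
\eqref{eq.tors} now says that the smooth surjection $g$ is a torsor under
$\Gamma\times\tilde V$. Dividing first by one factor or the other gives the two
factorizations. \qed

\end{document}
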